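\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathbf s}
\newcommand{\HFa}{\widehat{\mathrm{HF}}}
\newcommand{\CFa}{\widehat{\mathrm{CF}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\tav}{\tau_{\mathrm{av}}}

\begin{document}

\title{Monotonicity of Floer rank for negative definite plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a negative definite plumbing forest with associated 3-manifold $Y_G$, and let $\rho(Y_G)$ be the dimension of $\HFa(Y_G)$ divided by the order of $H_1(Y_G)$. We prove that $\rho$ cannot increase when a vertex of $G$ is deleted or a framing is lowered, and that it strictly decreases if $G$ is connected and not rational. The number of bad vertices is arbitrary. The proof uses a rational valued invariant of knots which is additive under connected sum and bounds the ranks of surgeries from below. As applications we obtain rank inequalities for modifications of normal surface singularities and for Seifert fibered spaces.
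\end{abstract}
\maketitle

\section{Introduction}

A basic problem about Heegaard Floer homology is to decide which geometric relations between two 3-manifolds force an inequality between the ranks of their invariants. Karakurt and Lidman \cite{KL} proved such inequalities for Seifert homology spheres related by a branched covering, by a pinch, or by an increase of the multiplicities. Hanselman, Rasmussen and Watson \cite{HRW} treated pinches along essential tori, and Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} treated ribbon homology cobordisms.

For plumbed manifolds a natural relation comes from the graphs themselves. Write $G'\leq G$ if $G'$ is obtained from the negative definite forest $G$ by deleting vertices and lowering framings. In general this relation provides neither a map of nonzero degree nor a homology cobordism. Artin's criterion \cite{Artin} shows that rationality passes from $G$ to $G'$, and N\'emethi \cite{NemL} proved that $Y_G$ is an $L$-space exactly when $G$ is rational. So if $Y_G$ is an $L$-space, then so is $Y_{G'}$. The problem we address is whether this is the extreme case of an inequality valid for all negative definite forests. By Zemke's theorem \cite{Zemke}, N\'emethi's lattice homology \cite{NemLat} computes the Floer homologies of both manifolds, but we know of no earlier comparison of their ranks in this generality.

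Neither $\dim\HFa$ nor the excess $\dim\HFa-|H_1|$ is monotone, as we will see in Section~\ref{sec:example}. The right quantity turns out to be the average rank in a spin$^c$ structure,
\[
\rho(Y)=\frac{\dim\HFa(Y)}{|H_1(Y;\Z)|},
\]
defined for every rational homology sphere $Y$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a negative definite plumbing forest and let $G'\leq G$. Then
\[
\rho(Y_{G'})\leq\rho(Y_G).
\]
If $G$ is connected, $Y_G$ is not an $L$-space and $G'\neq G$, then the inequality is strict.
\end{thm}

In particular, if $G_1,\dots,G_k$ are disjoint subtrees of $G$, no two of which are joined by an edge, then
\[
\dim\HFa(Y_G)\geq|H_1(Y_G;\Z)|\cdot\prod_{i=1}^k\rho(Y_{G_i}).
\]
For singularities the theorem reads as follows.

\begin{cor}\label{cor:sing}
Let $(X,o)$ be a normal surface singularity whose link $Y$ is a rational homology sphere. Let $f\colon X'\to X$ be a proper map from a normal surface which is an isomorphism over $X-\{o\}$, and let $Y_1,\dots,Y_k$ be the links of the singular points of $X'$ over $o$. Then
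\[
\rho(Y_1)\cdots\rho(Y_k)\leq\rho(Y).
\]
The inequality is strict if $(X,o)$ is not rational and $f$ is not an isomorphism.
\end{cor}

For $x=(x_1,\dots,x_k)\in\Q^k$, let $Y(x)$ be the Seifert fibered space given by surgery on a $0$-framed unknot and $k$ of its meridians, with coefficients $-1/x_i$ on the meridians. Its Euler number is $\sum x_i$.

\begin{cor}\label{cor:seifert}
If $\sum x_i<0$ and $x_i'\leq x_i$ for all $i$, then $\rho(Y(x'))\leq\rho(Y(x))$. The inequality is strict if $x'\neq x$ and $Y(x)$ is not an $L$-space.
\end{cor}

These results come from a statement about an arbitrary knot $K$ in a rational homology sphere $Y$. The knot filters $\HFa(Y)$, and the levels at which this filtration jumps generalize the invariant $\tau$ of \cite{OStau,Ras}. They were studied by Raoux \cite{Raoux} and by Hedden and Raoux \cite{HR}. We will use their mean, a rational number $\tav(K)$ which is additive under connected sum.

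\begin{thm}\label{thm:ineq}
Suppose that $Y_r(K)$ is the result of surgery on a framing of $K\subset Y$ with coefficient $r\neq0$. Then
\begin{equation}\label{eq:ineq}
\rho(Y_r(K))\geq\rho(Y)\Big(1-\frac{2\tav(K)}{r}\Big).
\end{equation}
\end{thm}

Applying \eqref{eq:ineq} both to $K$ and to the dual knot, we find that the condition $\tav\geq0$ is passed on to the dual knots of negative surgeries. Following Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, we regard a vertex of a plumbing forest as a knot, which is a connected sum over the adjacent branches. The condition $\tav\geq 0$ can therefore be carried through the whole forest by induction.

\begin{rem}
It was already known from \cite{HRW} that the rank of a Dehn filling depends piecewise linearly on the slope. What Theorem~\ref{thm:main} adds is the direction in which the normalized rank moves. Our results concern only the total rank of $\HFa$. We do not obtain analogues for the dimension of the reduced Floer homology or for a single spin$^c$ structure, and we do not address the conjecture of \cite{KL} on maps of nonzero degree.
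\end{rem}

Section~\ref{sec:review} recalls the knot Floer complex and the surgery formula. In Section~\ref{sec:tau} we define $\tav$ and establish its additivity. Section~\ref{sec:surgery} proves Theorem~\ref{thm:ineq} and applies it to dual knots. Theorem~\ref{thm:main} and its corollaries are deduced in Section~\ref{sec:plumb}, and Section~\ref{sec:example} works out an example in which \eqref{eq:ineq} is an equality.

\subsection*{Notation}
Floer homology is taken over $\F=\Z/2\Z$. (Ranks can depend on the field \cite{CLW}.) We have $\rho(Y)\geq1$, with equality exactly for $L$-spaces. Moreover $\rho(-Y)=\rho(Y)$ and $\rho(Y_1\#Y_2)=\rho(Y_1)\rho(Y_2)$; see \cite{OSprop}.

A plumbing forest $G$ determines a framed link in $S^3$, with one unknot for each vertex and one clasp for each edge. Its linking matrix is $M_G$, and surgery on it gives $Y_G$. The empty forest gives $S^3$.

Let $K$ be an oriented knot in a rational homology sphere $Y$, with exterior $M$ and meridian $\mu$. We choose the sign of the intersection pairing on $\partial M$ so that $\mu\cdot\gamma=1$ for every framing curve $\gamma$ oriented like $K$. Let $\lambda\in H_1(\partial M;\Q)$ be the class which vanishes in $H_1(M;\Q)$ and has $\mu\cdot\lambda=1$. The \emph{coefficient} of a slope $p\mu+q\lambda$ is $r=p/q$. We write $Y_r(K)$ for the corresponding filling and $K_r\subset Y_r(K)$ for its core, the \emph{dual knot}. We also set $Y_{-\infty}(K)=Y$ and $K_{-\infty}=K$. A framing has the form $r\mu+\lambda$, where $r$ is its rational linking number with $K$, and if $r\neq0$ then
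\begin{equation}\label{eq:order}
|H_1(Y_r(K);\Z)|=|r|\cdot|H_1(Y;\Z)|.
\end{equation}

\section{Review of knot Floer homology}\label{sec:review}

This section collects the facts we need from \cite{OSknot,OSrat,Ras}. Our indexing by rational Alexander gradings is as in \cite{HL}.

\subsection{The complex}
Let $R=\F[U,V]$, graded by $A(U)=-1$ and $A(V)=1$. A doubly pointed Heegaard diagram for a knot $K$ in a rational homology sphere $Y$ gives a finitely generated free complex of $R$-modules
\[
C(K)=\bigoplus_{\s\in\Spinc(Y)}C_\s ,
\]
in whose differential a disk $\phi$ has weight $U^{n_w(\phi)}V^{n_z(\phi)}$. Any two generators $x,y$ are connected by a domain $D$ with rational coefficients, and the \emph{Alexander grading} satisfies
\[
A(x)-A(y)=n_z(D)-n_w(D)\in\Q .
\]
This determines $A$ up to a single additive constant, whose choice will not matter. The differential preserves $A$, and the gradings in $C_\s$ lie in one coset $\Lambda_\s$ of $\Z$ in $\Q$. The graded homotopy type of $C(K)$ is an invariant of $K$. We will not use the Maslov grading.

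Setting $U=0$ and $V=1$ in $C_\s$ gives $\CFa(Y,\s)$. Setting $V=0$ and $U=1$ gives a complex homotopy equivalent to $\CFa(Y,\s^+)$, where $\s\mapsto\s^+$ is the permutation of $\Spinc(Y)$ induced by moving the basepoint from $w$ to $z$.

\subsection{Symmetries and connected sums}\label{ss:sym}
The following statements hold up to an overall shift of $A$.
\begin{enumerate}
\item Reversing the orientation of $K$ interchanges $w$ and $z$. It therefore interchanges $U$ and $V$ and changes the sign of $A$.
\item Reversing the orientation of the Heegaard surface gives a diagram for $K\subset-Y$, with one of its two orientations. Its complex is the graded dual $\mathrm{Hom}_R(C(K),R)$.
\item There is a graded homotopy equivalence $C(K_1\#K_2)\simeq C(K_1)\otimes_RC(K_2)$, by \cite[Theorem~5.1]{OSrat}.
\end{enumerate}

\subsection{The surgery formula}
For $\s\in\Spinc(Y)$ and $a\in\Lambda_\s$, let $A_{\s,a}$ be the part of $C_\s/(UV)$ in Alexander grading $a$, and let $B_{\s,a}$ be a copy of $\CFa(Y,\s)$. Here is the hat version of the mapping cone formula for rationally null-homologous knots.

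\begin{thm}[Ozsv\'ath--Szab\'o, {\cite[Theorem~6.1]{OSrat}}]\label{thm:cone}
Fix a framing of $K$ with coefficient $r\neq0$. Then $\Lambda_{\s^+}=\Lambda_\s+r$, and $\HFa(Y_r(K))$ is isomorphic to the homology of the mapping cone of
\[
v+h\colon\bigoplus_{\s,a}A_{\s,a}\longrightarrow\bigoplus_{\s,a}B_{\s,a}.
\]
Here $v\colon A_{\s,a}\to B_{\s,a}$ sets $U=0$ and $V=1$. The map $h\colon A_{\s,a}\to B_{\s^+,a+r}$ sets $V=0$ and $U=1$, and then applies a homotopy equivalence with $\CFa(Y,\s^+)$.
\end{thm}

If $a$ is larger than the gradings of all generators, then $A_{\s,a}$ has the basis $\{V^{a-A(x)}x\}$, so $v$ is an isomorphism and $h=0$. If $a$ is smaller than all these gradings, then $v=0$ and $h$ is a homotopy equivalence.

\section{The average $\tau$-invariant and connected sums}\label{sec:tau}

Let $C$ be a finitely generated free graded complex over $R$. Then $C/U$ is a free complex over the graded principal ideal domain $\F[V]$. By the Smith normal form it has a homogeneous basis $\{x_i\}\cup\{y_k,z_k\}$ with
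\begin{equation}\label{eq:basis}
\partial x_i=0,\qquad\partial y_k=V^{\ell_k}z_k,\qquad\partial z_k=0,\qquad\ell_k\geq0 .
\end{equation}
The numbers $\tau_i=A(x_i)$ are the gradings of a homogeneous basis of $H_*(C/U)$ modulo torsion, so their multiset depends only on the graded homotopy type of $C$. In the same way $C/V$, a complex over $\F[U]$, gives a multiset of numbers $\sigma_j$.

For $C=C(K)$ both multisets have $n=\dim\HFa(Y)$ elements.

\begin{defn}
The \emph{average $\tau$-invariant} of $K\subset Y$ is
\[
\tav(K)=\frac1{2n}\Big(\sum_{i=1}^n\tau_i-\sum_{j=1}^n\sigma_j\Big).
\]
\end{defn}

This number is unchanged by an overall shift of $A$.

\begin{rem}
If $A$ is normalized to be symmetric, then the $\sigma_j$ are the negatives of the $\tau_i$. Thus $\tav(K)$ is the mean of the $\tau_i$, which are the jumps of the knot filtration on $\HFa(Y)$ considered in \cite{HR}. For a knot in $S^3$ we get $\tav(K)=\tau(K)$.
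\end{rem}

\begin{prop}\label{prop:props}
The invariant $\tav$ does not depend on the orientation of the knot, and it changes sign when the orientation of $Y$ is reversed. It vanishes on an unknot in any $Y$, and
\[
\tav(K_1\#K_2)=\tav(K_1)+\tav(K_2).
\]
\end{prop}

\begin{proof}
We use the three statements of Subsection~\ref{ss:sym}. Reversing $K$ replaces the multisets $\{\tau_i\}$ and $\{\sigma_j\}$ by $\{-\sigma_j\}$ and $\{-\tau_i\}$, which preserves $\tav$. The dual of a basis as in \eqref{eq:basis} is again such a basis, so reversing $Y$ negates all the $\tau_i$ and $\sigma_j$. An unknot has a diagram with $w$ and $z$ in the same region, where all generators have the same Alexander grading.

For the last claim, write $C(K_1)/U$ and $C(K_2)/U$ as sums of rank one and rank two complexes, as in \eqref{eq:basis}. A tensor product of two summands has torsion homology unless both have rank one. Hence the numbers $\tau_i$ for $K_1\#K_2$ are all the sums of one such number for $K_1$ and one for $K_2$. Their mean is the sum of the two means, and the same holds for the $\sigma_j$.
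\end{proof}

\section{Surgery and dual knots}\label{sec:surgery}

\subsection{The rank inequality}
We first estimate the homology of the complexes $A_{\s,a}$.

\begin{lem}\label{lem:alg}
Let $C$ be a finitely generated free graded complex over $R$ whose generators have gradings in $W=\{a_-,a_-+1,\dots,a_+\}$. Then
\[
\sum_{a\in W}\dim H_*(C/(UV))_a\ \geq\ \sum_i\big(a_++\tfrac12-\tau_i\big)+\sum_j\big(\sigma_j-a_-+\tfrac12\big).
\]
\end{lem}

\begin{proof}
Since $C$ is free, there is a short exact sequence of graded complexes
\[
0\to C/(UV)\to C/U\oplus C/V\to C/(U,V)\to0 .
\]
Its exact triangle gives, in each grading $a$,
\begin{equation}\label{eq:mv}
\dim H_*(C/(UV))_a\geq\dim H_*(C/U)_a+\dim H_*(C/V)_a-\dim H_*(C/(U,V))_a .
\end{equation}

Choose a basis of $C/U$ as in \eqref{eq:basis}. The gradings of its elements lie in $W$, because it reduces to a basis of $C/(U,V)$. Let $m$ be the number of elements $x_i$, and let $t$ be the number of indices $k$ with $\ell_k>0$. Each $x_i$ contributes $a_+-\tau_i+1$ to the dimension of $H_*(C/U)$ in the gradings in $W$, and each such index $k$ contributes at least one. Therefore
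\[
\sum_{a\in W}\dim H_*(C/U)_a\geq\sum_i(a_+-\tau_i+1)+t .
\]
Setting $V=0$ in \eqref{eq:basis} shows that $\dim H_*(C/(U,V))=m+2t$.

With $m'$ and $t'$ the corresponding numbers for $C/V$, we get in the same way
\[
\sum_{a\in W}\dim H_*(C/V)_a\geq\sum_j(\sigma_j-a_-+1)+t'
\]
and $\dim H_*(C/(U,V))=m'+2t'$. Averaging the two expressions gives
\[
\dim H_*(C/(U,V))=\tfrac12(m+m')+t+t' .
\]
Now sum \eqref{eq:mv} over $a\in W$. The terms $t$ and $t'$ cancel, and the claimed inequality remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Suppose first that $r>0$. Put $n_\s=\dim\HFa(Y,\s)$ and $n=\sum_\s n_\s$. The complex $C_\s$ contributes $n_\s$ of the numbers $\tau_i$ and $n_{\s^+}$ of the numbers $\sigma_j$.

Choose real numbers $c$ and $c'$, with $c+r<c'$, such that all generators of $C(K)$ have gradings strictly between $c$ and $c'$. Consider the mapping cone of Theorem~\ref{thm:cone}. For $a\geq c'$ the pair $A_{\s,a}\to B_{\s,a}$ is an acyclic subcomplex, and for $a<c$ so is the pair $A_{\s,a}\to B_{\s^+,a+r}$. These subcomplexes involve distinct summands. Dividing by all of them, we are left with a mapping cone formed by the $A_{\s,a}$ with $c\leq a<c'$ and the $B_{\s,a}$ with $c+r\leq a<c'$. Consequently
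\begin{equation}\label{eq:diff}
\dim\HFa(Y_r(K))\geq\sum_\s\sum_{c\leq a<c'}\dim H_*(A_{\s,a})-\sum_\s\sum_{c+r\leq a<c'}n_\s ,
\end{equation}
where $a$ runs over $\Lambda_\s$ in both sums.

Let $a_-(\s)$ and $a_+(\s)$ be the smallest and largest elements of $\Lambda_\s\cap[c,c')$, and set
\[
S=\sum_\s\Big(n_\s\big(a_+(\s)+\tfrac12\big)-n_{\s^+}\big(a_-(\s)-\tfrac12\big)\Big).
\]
By Lemma~\ref{lem:alg}, applied to each $C_\s$, the first double sum in \eqref{eq:diff} is at least
\[
S-\sum_i\tau_i+\sum_j\sigma_j=S-2n\,\tav(K).
\]
Since $\Lambda_{\s^+}=\Lambda_\s+r$, the set $\Lambda_{\s^+}\cap[c+r,c')$ has $a_+(\s^+)-a_-(\s)-r+1$ elements. As $\s\mapsto\s^+$ is a permutation, the second double sum in \eqref{eq:diff} equals
\[
\sum_\s n_{\s^+}\big(a_+(\s^+)-a_-(\s)-r+1\big)=S-rn .
\]
Hence $\dim\HFa(Y_r(K))\geq n\,(r-2\tav(K))$. Dividing by \eqref{eq:order} gives \eqref{eq:ineq}.

If $r<0$, reverse the orientation of $Y$. This changes the signs of $r$ and of $\tav(K)$, and it preserves both values of $\rho$. So \eqref{eq:ineq} follows from the case already proved.
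\end{proof}

\subsection{Negative slopes}
Fix a knot $K\subset Y$ with exterior $M$. For $r\in\{-\infty\}\cup\Q_{<0}$ we abbreviate
\[
\rho_r=\rho(Y_r(K)),\qquad\theta_r=\tav(K_r).
\]
Represent the slope with coefficient $r$ by the primitive integral class $\alpha_r=-p\mu+q\lambda$ with $p>0$ and $q\geq0$. In particular $\alpha_{-\infty}=-\mu$. We call $r$ and $r'$ \emph{adjacent} if $\alpha_r\cdot\alpha_{r'}=\pm1$.

\begin{lem}\label{lem:step}
Suppose that $-\infty\leq r<r'<0$ are adjacent and that $\theta_r\geq0$. Then $\rho_{r'}\geq\rho_r$ and $\theta_{r'}\geq0$. Moreover,
\[
\theta_r>0\ \Longrightarrow\ \rho_{r'}>\rho_r\ \Longrightarrow\ \theta_{r'}>0 .
\]
\end{lem}

\begin{proof}
Write $\alpha=\alpha_r=-p\mu+q\lambda$ and $\alpha'=\alpha_{r'}=-p'\mu+q'\lambda$. Since $r<r'$, the number $\alpha\cdot\alpha'=p'q-pq'$ is negative, and so it equals $-1$.

Orient $K_r$ so that its meridian is $\alpha$. Then $-\alpha'$ is a framing of $K_r$. Its coefficient is the number $u$ for which $-\alpha'-u\alpha$ is a multiple of $\lambda$, namely $u=-p'/p$. Likewise, orient $K_{r'}$ so that its meridian is $\alpha'$. Since $\alpha'\cdot\alpha=1$, the class $\alpha$ is a framing of $K_{r'}$, with coefficient $p/p'$. Theorem~\ref{thm:ineq}, applied to these two framed knots, gives
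\[
\rho_{r'}\geq\rho_r\Big(1+\frac{2p}{p'}\,\theta_r\Big)
\qquad\text{and}\qquad
\rho_r\geq\rho_{r'}\Big(1-\frac{2p'}{p}\,\theta_{r'}\Big).
\]
The first inequality shows that $\rho_{r'}\geq\rho_r$, strictly if $\theta_r>0$. The second can be rewritten as
\[
\theta_{r'}\geq\frac{p}{2p'}\Big(1-\frac{\rho_r}{\rho_{r'}}\Big),
\]
which gives the remaining claims.
\end{proof}

\begin{thm}\label{thm:mono}
Suppose that $\tav(K)\geq0$, and let $-\infty\leq r<r'<0$.
\begin{enumerate}
\item We have $\rho_r\leq\rho_{r'}$ and $\theta_{r'}\geq0$.
\item If $\tav(K)>0$ or $\rho_{r'}>\rho(Y)$, then $\rho_r<\rho_{r'}$ and $\theta_{r'}>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Any two distinct coefficients in $[-\infty,0)$ are joined by a finite increasing sequence in which consecutive terms are adjacent. To see this, take the convex hull of the nonzero lattice points in the cone spanned by the two classes in $H_1(\partial M;\mathbb R)$. List in order the lattice points on the compact edges of this hull. Two consecutive ones span, with the origin, a triangle containing no other lattice point, so they form a basis.

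We can therefore choose a sequence
\[
-\infty=r_0<r_1<\dots<r_N=r'
\]
which contains $r$ and has adjacent consecutive terms. By Lemma~\ref{lem:step} and induction, $\theta_{r_i}\geq0$ for all $i$, and the sequence $\rho_{r_i}$ is nondecreasing. This proves (1).

Call the step from $r_i$ to $r_{i+1}$ strict if $\rho_{r_{i+1}}>\rho_{r_i}$. By Lemma~\ref{lem:step}, a strict step ends at a slope where $\theta>0$, and so every later step is strict as well. Under either hypothesis of (2) some step is strict, hence the last one is. This gives $\rho_r\leq\rho_{r_{N-1}}<\rho_{r'}$ and $\theta_{r'}>0$.
\end{proof}

\section{Monotonicity for plumbings}\label{sec:plumb}

Let $v$ be a vertex of a negative definite forest $G$, with framing $m_v$. It gives rise to two knots. The first is the link component of $v$, viewed as a knot $J_v\subset Y_{G-v}$. The second is a meridian of that component, viewed as a knot $N_v(G)\subset Y_G$.

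The manifold $Y_G$ is the result of surgery on a framing of $J_v$, and $N_v(G)$ is isotopic to the dual knot. If $b$ is the vector of linking numbers of $v$ with the other vertices, then the coefficient of this framing is
\begin{equation}\label{eq:schur}
r(G,v)=m_v-b^{T}M_{G-v}^{-1}\,b=\frac{\det M_G}{\det M_{G-v}} .
\end{equation}
It is negative, since both matrices are negative definite and their sizes differ by one. Lowering $m_v$ lowers $r(G,v)$ by the same amount.

The neighbors $u$ of $v$ lie in distinct components $G_u$ of $G-v$, and the link component of $v$ clasps that of each $u$ once. Hence $J_v$ is the connected sum of the knots $N_u(G_u)\subset Y_{G_u}$ and of unknots in the remaining summands of $Y_{G-v}$; see \cite[Section~4.1]{OSS}. By Proposition~\ref{prop:props},
\begin{equation}\label{eq:sum}
\tav(J_v)=\sum_{u\text{ adjacent to }v}\tav(N_u(G_u)).
\end{equation}

\begin{prop}\label{prop:ind}
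Let $v$ be a vertex of a negative definite forest $G$. Let $G'$ be obtained from $G$ either by deleting $v$ or by lowering its framing.
\begin{enumerate}
\item We have $\rho(Y_{G'})\leq\rho(Y_G)$ and $\tav(N_v(G))\geq0$.
\item If $G$ is connected and $Y_G$ is not an $L$-space, then both inequalities are strict.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both statements by induction on the number of vertices of $G$. By the inductive hypothesis every term in \eqref{eq:sum} is nonnegative, so $\tav(J_v)\geq0$. (If $v$ has no neighbors, the sum is empty.) We have $Y_G=Y_{r'}(J_v)$ for $r'=r(G,v)<0$, and $Y_{G'}=Y_r(J_v)$ for some $r$ with $-\infty\leq r<r'$. Thus (1) follows from Theorem~\ref{thm:mono}(1).

Now assume that $G$ is connected and that $Y_G$ is not an $L$-space. Every component of $G-v$ is then one of the trees $G_u$. If all the $Y_{G_u}$ are $L$-spaces, then $\rho(Y_G)>1=\rho(Y_{G-v})$. Otherwise some $Y_{G_u}$ is not an $L$-space. In that case $\tav(N_u(G_u))>0$ by induction, and so $\tav(J_v)>0$ by \eqref{eq:sum}. In both cases Theorem~\ref{thm:mono}(2) applies, and it gives (2).
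\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We can pass from $G$ to $G'$ by finitely many of the moves in Proposition~\ref{prop:ind}, and these moves preserve negative definiteness. No move increases $\rho$. If $G$ is connected and $Y_G$ is not an $L$-space, then the first move strictly decreases it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Choose a resolution $\widetilde X\to X'$ in which the preimage of $o$ is a simple normal crossing divisor. Since $Y$ is a rational homology sphere, this divisor consists of rational curves, and its dual graph is a negative definite tree $G$ with $Y_G=Y$.

The curves contracted in $X'$ span a forest $G'\leq G$. Its components are resolution graphs of points of $X'$, and all singular points over $o$ occur among these. A component lying over a smooth point gives $S^3$. Hence $\rho(Y_{G'})=\rho(Y_1)\cdots\rho(Y_k)$, and the inequality follows from Theorem~\ref{thm:main}.

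If $f$ is not an isomorphism, then $f^{-1}(o)$ contains a curve because $X$ is normal, and so $G'\neq G$. If $(X,o)$ is not rational, then $Y$ is not an $L$-space by \cite{NemL}. When both conditions hold, the inequality is therefore strict.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
It suffices to lower one coordinate at a time, say $x_1$. Adding an integer to some $x_j$ and subtracting it from $x_1$ does not change the manifold, so we may assume that $0\leq x_j<1$ for $j\geq2$. For each nonzero $x_j$ with $j\geq2$, expand the corresponding meridian into a chain with framings at most $-2$. Then remove the first meridian by a slam-dunk, which puts the coefficient $x_1$ on the central unknot.

This presents $Y(x)$ as a surgery on the central unknot $J$, regarded as a knot in the connected sum of the lens spaces given by the chains. As in \eqref{eq:schur}, the coefficient of this surgery is $\sum x_i$. By \eqref{eq:sum} and Proposition~\ref{prop:ind} we have $\tav(J)\geq0$. The ambient manifold of $J$ is an $L$-space, so both claims follow from Theorem~\ref{thm:mono}.
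\end{proof}

\begin{rem}
Suppose that a knot $L_v\subset S^3$ with $\tau(L_v)\geq0$ is tied into the link component of each vertex $v$. This adds the nonnegative term $\tau(L_v)$ to the right side of \eqref{eq:sum}, and changes nothing else in the proof of Proposition~\ref{prop:ind}(1). Thus the inequality $\rho(Y_{G'})\leq\rho(Y_G)$ also holds for these knotted plumbings, whose boundaries need not be graph manifolds.
\end{rem}

\section{An example: the Brieskorn sphere $\Sigma(2,3,7)$}\label{sec:example}

Let $H$ be the tree with a central $(-1)$-framed vertex and three leaves with framings $-2$, $-3$ and $-7$, so that $Y_H=\Sigma(2,3,7)$. Let $H_m$ be obtained by attaching a new vertex $v$ with framing $-m$ to the $(-7)$-framed leaf. It is negative definite for $m\geq2$, and \eqref{eq:schur} gives $r(H_m,v)=1-m$.

Blowing down the vertices with framings $-1$, $-2$ and $-3$ turns the $(-7)$-framed circle into a $(-1)$-framed right-handed trefoil $T$. After a slam-dunk we find that $Y_{H_m}=S^3_{(1-m)/m}(T)$. The rank formula of \cite[Section~9]{OSrat} gives $\dim\HFa(S^3_{p/q}(T))=|p-q|+|q|$. Hence $\rho(Y_H)=3$, and for $m\geq2$
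\[
\dim\HFa(Y_{H_m})=3m-1,\qquad|H_1(Y_{H_m};\Z)|=m-1,\qquad\rho(Y_{H_m})=3+\frac2{m-1}.
\]
As the framing of $v$ is lowered, $\rho$ decreases strictly toward the value $3$ obtained by deleting $v$. By contrast, the rank $3m-1$ and the excess $2m$ both increase under lowering, while both decrease under deletion. So neither of them is monotone for the relation $\leq$, in either direction.

For $m=0$ the graph is indefinite and $Y_{H_0}=S^3$. Deleting $v$ then raises $\rho$ from $1$ to $3$, so definiteness cannot be dropped from Theorem~\ref{thm:main}.

Finally, these surgeries determine $\tav(J_v)$. For $m=0$ we have $r=1$, and \eqref{eq:ineq} gives $\tav(J_v)\geq\frac13$. For $m\geq2$ it gives $\tav(J_v)\leq\frac13$. Therefore $\tav(J_v)=\frac13$, and \eqref{eq:ineq} is an equality for all of these surgeries.

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

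\bibitem{CLW} Z. Cheng, Z. Li and J. Wang, \emph{Torsion in Heegaard Floer homology}, arXiv:2612.22472.

\bibitem{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. \textbf{408} (2022).

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024), 391--498.

\bibitem{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. \textbf{15} (2024).

\bibitem{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem{KL} \c{C}. Karakurt and T. Lidman, \emph{Rank inequalities for the Heegaard Floer homology of Seifert homology spheres}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7291--7322.

\bibitem{NemLat} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

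\bibitem{NemL} A. N\'emethi, \emph{Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. \textbf{210} (2017), 69--83.

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Knots in lattice homology}, Comment. Math. Helv. \textbf{89} (2014), 783--818.

\bibitem{OStau} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OSprop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Raoux} K. Raoux, \emph{$\tau$-invariants for knots in rational homology spheres}, Algebr. Geom. Topol. \textbf{20} (2020), 1601--1640.

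\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Zemke} I. Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, Duke Math. J. \textbf{174} (2025).

\end{thebibliography}

\end{document}
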